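\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Oe}{\Omega_\epsilon}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\fim}{\hfill\rule{2mm}{2mm}\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The Lazer--McKenna conjecture for jumping nonlinearities crossing many eigenvalues via penalization method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the number of solutions, for large $t$, of the problem
$$
-\Delta w=g(w)-t\varphi_1+h \ \ \mbox{in}\ \Omega,\qquad w=0\ \ \mbox{on}\ \partial\Omega,
$$
where $g'(-\infty)=\nu<\lambda_1$ and $g'(+\infty)=\mu$ are finite. Lazer and McKenna conjectured that there are at least $2n$ solutions when $n$ eigenvalues lie between $\nu$ and $\mu$, and Dancer showed that this can fail. We prove that, for every smooth bounded domain $\Omega\subset\R^N$, $N\geq2$, and every $\nu<\lambda_1$, the conjecture holds for all but finitely many $n$. In fact, the number of solutions divided by $n$ tends to infinity.
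\end{abstract}

\section{Introduction}

The Dirichlet problem
$$
\left\{\begin{array}{l}
-\Delta w=g(w)-t\varphi_1+h\ \ \mbox{in}\ \ \Omega,\\
w\in H^1_0(\Omega),
\end{array}\right.\eqno{(P_t)}
$$
has been a basic model for the interaction between a nonlinearity and the spectrum since the work of Ambrosetti and Prodi \cite{AP}. Here $\Omega\subset\R^N$ is a smooth bounded domain, $h\in L^2(\Omega)$, $t>0$, $\lambda_1<\lambda_2\leq\dots$ are the Dirichlet eigenvalues of $-\Delta$, counted with multiplicity, and $\varphi_1>0$ is a first eigenfunction. Lazer and McKenna in \cite{LM1} conjectured that if
$$
g'(-\infty)<\lambda_1\quad\mbox{and}\quad\lambda_n<g'(+\infty)<\lambda_{n+1},
$$
then $(P_t)$ has at least $2n$ solutions for all large $t$. For $N=1$ they proved this in \cite{LM2}. Castro and Gadam in \cite{CG} proved the analogous statement for radial solutions in a ball, where only the radial eigenvalues are counted.

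\vspace{0.3cm}
For general domains with $N\geq2$, the early results give a small fixed number of solutions, see Hofer \cite{H} and Solimini \cite{S}, and Dancer in \cite{D} found an example with fewer than $2n$ solutions. His example leaves open what happens in a given domain when $n$ is large. To our knowledge, the best result on this question is due to Molle and Passaseo \cite{MP1}, see also \cite{MP2,MP3}. For each fixed $k$, they find a solution with $k$ peaks once $g'(+\infty)$ is large enough. Hence the number of solutions tends to infinity with $n$, but no rate is obtained. The superlinear case $g'(+\infty)=+\infty$, where one only asks that the number of solutions be unbounded in $t$, is a different problem, for which we refer to \cite{DY,dPM}.

\vspace{0.3cm}
Our aim is to show that the count predicted by Lazer and McKenna is correct for all large $n$, with no restriction on the geometry or on the spectrum of $\Omega$. The function $g\in C^1(\R)$ is only required to satisfy
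$$
\lim_{s\to-\infty}g'(s)=\nu\in(-\infty,\lambda_1),\leqno{(g_1)}
$$
$$
\lim_{s\to+\infty}g'(s)=\mu\in\R.\leqno{(g_2)}
$$

\begin{thm}\label{T1}
Let $\Omega\subset\R^N$, $N\geq2$, be a smooth bounded domain, $\nu<\lambda_1$ and $M>0$. There is $\mu_0=\mu_0(\Omega,\nu,M)$ with the following property. If $g$ satisfies $(g_1)$--$(g_2)$ with $\mu\geq\mu_0$ and $h\in L^2(\Omega)$, then $(P_t)$ has at least $M\mu^{N/2}$ solutions for all sufficiently large $t$.

In particular, there is $n_0=n_0(\Omega,\nu)$ such that, if $n\geq n_0$ and $\mu\geq\lambda_n$, then $(P_t)$ has at least $2n$ solutions for all sufficiently large $t$.
\end{thm}

By Dancer's example, the restriction on $n$ cannot be removed in general. Our proof uses compactness and gives no explicit value for $n_0$.

The proof starts from the penalization method of del Pino and Felmer \cite{dPF}, as used by Alves and Miyagaki \cite{AM}. The nonlinearity is made linear outside a chosen region, the auxiliary problem is solved, and blow-up and kernel estimates lead back to the original problem. Here the region is a union of $k$ small moving wells, with $k$ of order $n$, and the penalization has a different purpose. The wells fit the peaks so tightly that, after removing $N$ directions for each well, the penalized functional is globally convex--concave, uniformly in $k$ (Lemma \ref{saddle}). A saddle point reduction, as in Amann \cite{A} and Castro and Lazer \cite{CL}, then leaves a function of the centers. The Newton kernel, in place of the Bessel kernel of \cite{AM}, gives the estimates needed to find its critical points (Lemmas \ref{move} and \ref{force}).

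Maximization over the positions of the peaks goes back, for this problem, to \cite{MP1}. It was carried out with very many peaks by Lin, Ni and Wei \cite{LNW}, and, by comparing $k$ with $k+1$ peaks, by Cerami, Passaseo and Solimini \cite{CPS} and Ao, Wei and Zeng \cite{AWZ}. In those three papers the peaks decay exponentially, whereas here they interact at long range. Moreover, one solution for each $k$ gives only a small multiple of $n$. To pass $2n$ we use that $\varphi_1$ vanishes on $\partial\Omega$. Near the boundary the peaks of a maximizer are sparse, so any prescribed number of pairs of them can be rotated at almost no cost (Lemma \ref{torus}). Lusternik--Schnirelmann theory then gives many solutions with the same $k$. For an earlier use of the category of configuration spaces, see for instance \cite{CSS}.

We close the introduction with a change of variables. Let $\psi$ solve $-\Delta\psi=\nu\psi$ in $\Omega$, $\psi=1$ on $\partial\Omega$. Since $\nu<\lambda_1$, $\psi$ is positive on $\overline\Omega$. We extend it to a smooth positive function on $\R^N$, constant near infinity. Rescaling $t$, we may assume $\varphi_1\leq\psi$. Set
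$$
\epsilon=(\mu-\nu)^{-1/2},\quad \Oe=\Omega/\epsilon,\quad a(y)=\psi(\epsilon y)^2,\quad f(y)=\frac{\varphi_1}{\psi}(\epsilon y),\quad \Delta_au=\frac1a\,\mathrm{div}(a\nabla u).
$$
With $w(\epsilon y)=t\epsilon^2\psi(\epsilon y)u(y)$, problem $(P_t)$ becomes
$$
-\Delta_au=u^+-f+\mathcal R_t(y,u),\qquad u\in H^1_0(\Oe),\eqno{(P_t)'}
$$
where
$$
\mathcal R_t(y,s)=\frac{g_0(t\epsilon^2\psi(\epsilon y)s)+h(\epsilon y)}{t\,\psi(\epsilon y)},\qquad g_0(s)=g(s)-\nu s-(\mu-\nu)s^+.
$$
The function $g_0$ is Lipschitz and $g_0'(s)\to0$ as $|s|\to\infty$. We put $\mathcal R_\infty=0$. By Hopf's lemma, in $\Oe$ we have $0<f\leq1$ and
\begin{equation}\label{af}
c\leq a\leq C,\qquad |\nabla a|+|\nabla f|\leq C\epsilon,\qquad c\,\epsilon\leq \frac{f(y)}{\dist(y,\partial\Oe)}\leq C\epsilon .
\end{equation}

\noindent{\bf Notation:}
\begin{itemize}
\item $c$ and $C$ are positive constants depending only on $\Omega$ and $\nu$. Any further dependence is shown by a subscript. The number $\epsilon$ is always small.
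\item $B_r(x)$ is an open ball, $B_r=B_r(0)$, $\sigma=|S^{N-1}|$, and $1_A$ is the characteristic function of $A$. Functions in $H^1_0(\Oe)$, and $f$, are extended by zero.
\item $\mathcal K$ is the Newton kernel, that is, the fundamental solution of $-\Delta$.
\item In Section 2, the letter $n$ only indexes sequences, and we pass to subsequences without relabeling.
\end{itemize}

\section{The penalization method with moving wells}

For $0<t\leq\infty$, the solutions of $(P_t)'$ are the critical points of
$$
J_t(u)=\int_{\Oe}a\Big(\frac12|\nabla u|^2-\frac12(u^+)^2+fu-\int_0^u\mathcal R_t(y,s)\,ds\Big)dy .
$$
The derivative $J_t'$ is Lipschitz. For fixed $\epsilon$, $J_t\to J_\infty$ and $J_t'\to J_\infty'$ uniformly on bounded sets as $t\to\infty$.

Let $R$ be the radius of the ball whose first Dirichlet eigenvalue is $1$, and let
$$
\Gamma(r)=\int_R^rs^{1-N}ds .
$$
The model for a peak is the radial solution $U$ of $-\Delta U=U^+$ in $\R^N$ which is positive in $B_R$ and equals $-\Gamma(|y|)$ outside $B_R$. It satisfies $U'(r)<0$ for $r>0$ and $\int U^+=\sigma$. We also fix a nonzero radial function $0\leq\zeta\in C_0^\infty(B_{R/2})$.

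\begin{lem}\label{spec}
There are $T>2R$, $\eta\in(0,R/4)$, $\theta\in(0,1)$ and a nonzero radial function $0\leq e\in H^1_0(B_T)$ such that

\noindent$i)$\quad $\int_{B_{R+\eta}}\phi^2\leq\theta\int_{B_T}|\nabla\phi|^2$ whenever $\phi\in H^1(B_T)$, $\int_{B_R}\phi=0$ and $\int\phi\nabla\zeta=0$;

\noindent$ii)$\quad $\int_{B_T}|\nabla e|^2\leq\theta\int_{B_{R-\eta}}e^2$.
\end{lem}

\pf It suffices to treat $\eta=0$. Indeed, for $\phi$ as in $i)$, the Poincar\'e and trace inequalities give $\int_{B_{R+\eta}\setminus B_R}\phi^2\leq C\eta\int_{B_T}|\nabla\phi|^2$. So both inequalities persist for small $\eta$, with a slightly larger $\theta$.

For $ii)$, take $e=(U+s)^+$ with $s=\Gamma(2R)$. Then $\int|\nabla e|^2-\int_{B_R}e^2=-\sigma s-s^2|B_R|<0$.

If $i)$ fails for all $T$ and $\theta$, there are $\phi_n\in H^1(B_n)$ satisfying the constraints, with $\int_{B_R}\phi_n^2=1$ and $\int_{B_n}|\nabla\phi_n|^2\leq1+1/n$. A local weak limit $\phi$ is nonzero, satisfies the constraints, and
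$$
Q(\phi):=\int_{\R^N}|\nabla\phi|^2-\int_{B_R}\phi^2\leq0 .
$$
Expand $\phi$ in spherical harmonics. The first positive radial Neumann eigenvalue of $B_R$ exceeds $1$, because the partial derivatives of its eigenfunction are sign-changing Dirichlet eigenfunctions. So $Q$ is positive on the radial part of $\phi$, unless that part vanishes.

Next, $\xi=-U'>0$ solves $-\xi''-\frac{N-1}r\xi'+\frac{N-1}{r^2}\xi=1_{\{r<R\}}\xi$. Hence, for a normalized spherical harmonic $Y$ of degree $l\geq1$,
$$
Q(q(r)Y)\geq\int_0^\infty\Big(\xi^2\big|(q/\xi)'\big|^2+\frac{l(l+N-2)-(N-1)}{r^2}\,q^2\Big)r^{N-1}dr .
$$
This is an identity for $q\in C_0^\infty(0,\infty)$, and it extends by density and Fatou's lemma. Therefore $\phi=b\cdot\nabla U$ for some $b\in\R^N$. Finally $0=\int\phi\nabla\zeta=\frac bN\int U\zeta$, so $\phi=0$, a contradiction.
\fim

We define the penalized nonlinearity by
$$
p(y,s)=\left\{\begin{array}{ll}
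s,&|y|<R-\eta,\\
s^+,&R-\eta\leq|y|<R+\eta,\\
0,&|y|\geq R+\eta .
\end{array}\right.
$$
Its primitive in $s$ is $\frac12p(y,s)s$, and
\begin{equation}\label{dq}
1_{B_{R-\eta}}(y)\leq\frac{p(y,s)-p(y,s')}{s-s'}\leq1_{B_{R+\eta}}(y).
\end{equation}
The radial solutions of $-\Delta u=p(y,u)$ in $\R^N$ are the functions $mU$ and $mV$ with $m\geq0$, where $V$ is the one with $V(0)=-U(0)$. As $\eta\to0$, $V\to-U$ in $C^1(\overline B_T)$. Thus we can decrease $\eta$, and then fix it, so that
\begin{equation}\label{V}
V(r)>0\quad\mbox{and}\quad V'(r)>0\quad\mbox{for}\ r\geq T .
\end{equation}

Let $L\geq32T$ be a large number, to be fixed in Lemma \ref{move}. The constants $c$ and $C$ do not depend on $L$. For a finite set $X\subset\Oe$, possibly empty, and $y\in\Oe$, let
$$
d_X(y)=\dist(y,X\cup\partial\Oe).
$$
We call $X$ \emph{admissible} if $d_{X\setminus\{x\}}(x)\geq L$ for every $x\in X$, and we call the balls $B_T(x)$ its \emph{wells}. Write $\zeta_x=\zeta(\cdot-x)$, $e_x=e(\cdot-x)$ and $p_x(u)=p(\cdot-x,u)$. For admissible $X$, consider the space
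$$
H_X=\Big\{u\in H^1_0(\Oe):\int u\nabla\zeta_x=0\ \ \forall x\in X\Big\},\qquad
\|u\|_X^2=\int|\nabla u|^2+\sum_{x\in X}\int_{B_T(x)}u^2,
$$
and the penalized functional
$$
I_X(u)=\int_{\Oe}a\Big(\frac12|\nabla u|^2-\frac12\sum_{x\in X}p_x(u)u+fu\Big).
$$
Its critical points on $H_X$ are the solutions of the auxiliary problem
$$
-\Delta_au=\sum_{x\in X}\big(p_x(u)+a^{-1}\beta_x\cdot\nabla\zeta_x\big)-f,\qquad u\in H_X,\quad\beta_x\in\R^N.\leqno{(AP)}
$$

\begin{lem}\label{saddle}
The map $I_X':H_X\to H_X^*$ is bijective, and
\begin{equation}\label{inv}
\|u-v\|_X\leq C\|I_X'(u)-I_X'(v)\|_{H_X^*},\quad\forall u,v\in H_X .
\end{equation}
Hence $(AP)$ has a unique solution $u_X$. The number $E(X)=I_X(u_X)$ satisfies $E(X)\leq C\,\#X$ and, for $v\in H_X$,
\begin{align}
|I_X(v)-E(X)|&\leq C\|v-u_X\|_X^2,\label{up}\\
I_X(v)-E(X)&\geq c\|v-u_X\|_X^2\quad\mbox{if}\ \ I_X'(v)e_x=0\ \ \forall x\in X.\label{low}
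\end{align}
\end{lem}

\pf Let $H^-$ be spanned by the functions $e_x$, and let $H^+$ consist of the $w\in H_X$ with $\int_{B_R(x)}w=0$ for all $x\in X$. Then $H_X=H^+\oplus H^-$, and the two projections have norm at most $C$. By (\ref{dq}), with $w=u-v$,
$$
(I_X'(u)-I_X'(v))\phi=\int a(\nabla w\cdot\nabla\phi-bw\phi)=:Q_b(w,\phi),
$$
where $\sum_x1_{B_{R-\eta}(x)}\leq b\leq\sum_x1_{B_{R+\eta}(x)}$. In each well $a=a(x)(1+O(\epsilon))$. So Lemma \ref{spec} and Poincar\'e's inequality give
$$
Q_b(w_1,w_1)\geq c\|w_1\|_X^2\ \ \mbox{on}\ H^+,\qquad Q_b(w_2,w_2)\leq-c\|w_2\|_X^2\ \ \mbox{on}\ H^- .
$$
Let $S(w_1+w_2)=w_1-w_2$. Then $Q_b(w,Sw)\geq c\|w\|_X^2$. Thus the Lipschitz map $u\mapsto I_X'(u)\circ S$ is strongly monotone, hence bijective, and (\ref{inv}) holds. Inequality (\ref{up}) follows from the Lipschitz continuity of $I_X'$.

The same bounds show that $I_X$ is uniformly convex along $H^+$ and uniformly concave along $H^-$. If $v=u_X+w_1+w_2$ is as in (\ref{low}), then
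$$
I_X(v)\geq I_X(u_X+w_1)+c\|w_2\|_X^2\geq E(X)+c\|w_1\|_X^2+c\|w_2\|_X^2 .
$$
Finally, if $v=\sum\alpha_xe_x$ maximizes $I_X$ on $H^-$, then (\ref{low}) gives $E(X)\leq I_X(v)\leq\sum(C|\alpha_x|-c\alpha_x^2)\leq C\,\#X$.
\fim

The next lemma shows that $u_X$ has a peak in every well and is negative elsewhere.

\begin{lem}\label{sign}
There is $\omega=\omega(L)$, tending to $0$ as $L\to\infty$, such that the following holds for large $L$ and all admissible $X$. The function $u_X$ is negative in $\Oe$ outside the wells, and for each $x\in X$ there is $m_x>0$ with
$$
\|u_X(x+\cdot)-m_xU\|_{C^1(\overline B_T)}+|\beta_x|\leq\omega\,m_x .
$$
\end{lem}

\pf For $X=\emptyset$ this is the maximum principle. For $x\in X$ and $u=u_X$, we first show that
\begin{equation}\label{loc}
\sup_{B_{2T}(x)}|u|+|\beta_x|\leq C\Big(\sup_{B_{4T}(x)\setminus B_{2T}(x)}|u|+f(x)\Big).
\end{equation}
Let $\chi\in C_0^\infty(B_{7T/2}(x))$ be equal to $1$ on $B_{3T}(x)$. For $\phi\in H_{\{x\}}$, testing $(AP)$ with $\chi\phi$ gives
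$$
\big(I_{\{x\}}'(\chi u)-I_{\{x\}}'(0)\big)\phi=\int a\big(u\nabla\chi\cdot\nabla\phi-\phi\nabla u\cdot\nabla\chi-f\chi\phi\big).
$$
By (\ref{inv}) and Caccioppoli's inequality, $\|u\|_{H^1(B_{3T}(x))}$ is bounded by the right side of (\ref{loc}). Testing $(AP)$ with the derivatives of $\zeta_x$ bounds $\beta_x$, and elliptic regularity gives (\ref{loc}).

Now take $L_n\to\infty$, sets $X_n\subset\Omega_{\epsilon_n}$ admissible for $L_n$, and points $x_n\in X_n$, which we translate to the origin. Necessarily $\epsilon_n\to0$. By (\ref{af}), $a_n/a_n(0)$ and $f_n/f_n(0)$ tend to $1$ locally uniformly. Let $S_n\geq0$ be the maximum of $u_n=u_{X_n}$ outside the wells, and let
$$
s_n=S_n+f_n(0)+\sup_{B_{4T}\setminus B_{2T}}(S_n-u_n).
$$
In $B_{L_n/2}\setminus\overline B_T$, the function $S_n-u_n$ is nonnegative and $-\Delta_{a_n}(S_n-u_n)=f_n$. By Harnack's inequality and (\ref{loc}), we may assume that $u_n/s_n\to u$ in $C^1_{loc}(\R^N)$, $S_n/s_n\to S_0$ and $f_n(0)/s_n\to f_0$. For some $\beta\in\R^N$,
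$$
-\Delta u=p(y,u)+\beta\cdot\nabla\zeta-f_0\ \ \mbox{in}\ \R^N,\qquad\int u\nabla\zeta=0,\qquad u\leq S_0\ \ \mbox{outside}\ B_T .
$$
The spherical means of $u$ are bounded above, so $f_0=0$. By the choice of $s_n$, $u$ and $S_0$ do not both vanish.

We claim that $u$ is radial. The function $S_0-u$ is nonnegative and harmonic outside $B_T$. By the Kelvin transform and B\^ocher's theorem, the nonradial part of $u$ is $O(|y|^{1-N})$, with gradient $O(|y|^{-N})$. Let $O$ be a rotation and $w=u-u\circ O$. Write $w=w_1+w_2$, where $w_2$ is a multiple of $e$ and $\int_{B_R}w_1=0$, and test the equation of $w$ with $w_1-w_2$. The multipliers and the boundary terms at infinity disappear. As in Lemma \ref{saddle}, we get $w=0$. So $u$ is radial, $\beta=0$, and $u=mU$ or $u=mV$ with $m\geq0$.

Suppose that $S_n>0$ for all $n$. By the maximum principle, we can choose $x_n$ so that $S_n$ is attained on $\partial B_T(x_n)$. Then $u(T)=S_0\geq0$ and $u\leq u(T)$ outside $B_T$. This excludes $u=0$. It also excludes $u=mU$ and, by (\ref{V}), $u=mV$ with $m>0$. Hence, for large $L$, $u_X\leq0$ outside the wells.

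For arbitrary $x_n$ we now have $S_0=0$, so $u=mU$ with $m>0$. This proves the estimate in the statement. Strict negativity follows from it and from the strong maximum principle.
\fim

\begin{cor}\label{orig}
For large $L$, $u_X>0$ on each $\overline B_{R-\eta}(x)$ and $u_X<0$ in $\Oe\setminus\bigcup_xB_{R+\eta}(x)$. Hence $I_X(u_X)=J_\infty(u_X)$, $I_X'(u_X)=J_\infty'(u_X)$ and
\begin{equation}\label{rho}
-\Delta_au_X=\sum_{x\in X}\rho_x-f,\qquad\rho_x=u_X^+1_{B_T(x)}+a^{-1}\beta_x\cdot\nabla\zeta_x\geq0 .
\end{equation}
Moreover, $\int\rho_x\geq c\,m_x$, the matrices $\int u_XD^2\zeta_x$ are invertible, and $u_X\neq0$ a.e.\ in $\Oe$.
\end{cor}

\pf Apply Lemma \ref{sign}, noting that $U\geq c$ on the support of $\zeta$, that $U'(R)\neq0$, and that $\int UD^2\zeta=-\big(\frac1N\int U\zeta\big)\mathrm{Id}$.
\fim

Thus the penalization is not active at $u_X$, and it remains to remove the multipliers. Let $\mathcal A_k$ be the compact set of ordered admissible $k$-tuples, and let $\mathcal O_k$ be the open subset where all the inequalities $d_{X\setminus\{x\}}(x)\geq L$ are strict.

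\begin{lem}\label{red}
Fix $\epsilon$, $k$, $g$ and $h$. For all large $t\leq\infty$ there is a continuous, permutation invariant map $\mathcal A_k\ni X\mapsto u_X^t\in H_X$ such that $u_X^\infty=u_X$, $u_X^t\to u_X$ in $H^1_0$ uniformly in $X$ as $t\to\infty$, and
$$
J_t'(u_X^t)=\sum_{x\in X}\beta_x^t\cdot\nabla\zeta_x
$$
for some $\beta_x^t\in\R^N$. The function $E^t(X)=J_t(u_X^t)$ is of class $C^1$ in $\mathcal O_k$, with
\begin{equation}\label{grad}
\partial_xE^t(X)=\Big(\int u_X^t\,D^2\zeta_x\Big)\beta_x^t .
\end{equation}
The matrices in (\ref{grad}) are invertible, so $u_X^t$ solves $(P_t)'$ at every critical point $X$ of $E^t$.
\end{lem}

\pf In this proof $\|\cdot\|$ is the norm of $H^1_0$, and the constants may depend on the fixed data. The projection onto $H_X$,
$$
\Pi_Xv=v-\Big(\int|\partial_1\zeta|^2\Big)^{-1}\sum_{x\in X}\Big(\int v\nabla\zeta_x\Big)\cdot\nabla\zeta_x ,
$$
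is Lipschitz in $X$ as an operator on $H^1_0$. For $X'$ near $X$, Corollary \ref{orig} gives $I_{X'}'(u_X)=I_X'(u_X)$. Hence, for $\phi\in H_{X'}$,
$$
I_{X'}'(\Pi_{X'}u_X)\phi=I_X'(u_X)(\Pi_{X'}-\Pi_X)\phi+O(|X'-X|)\|\phi\|=O(|X'-X|)\|\phi\| .
$$
By (\ref{inv}), $\|u_{X'}-u_X\|=O(|X'-X|)$. In particular, the functions $u_X$ form a compact set.

Let $\mathcal N_{X,t}=J_t'-I_X'$. Then $\mathcal N_{X,t}(u_X)\to0$ uniformly in $X$ as $t\to\infty$. Moreover, the Lipschitz constant of $\mathcal N_{X,t}$ on the ball $\|u-u_X\|\leq\varrho$ tends to $0$, uniformly in $X$, as $\varrho\to0$ and $t\to\infty$. To see this, let $X_n\to X$, $t_n\to\infty$, and $u_n,v_n\to u_X$ in $H^1_0$ and a.e. The difference quotients of
$$
s\mapsto\sum_{x\in X_n}p(y-x,s)-s^+-\mathcal R_{t_n}(y,s)
$$
between $u_n(y)$ and $v_n(y)$ are uniformly bounded. They tend to $0$ a.e., by Corollary \ref{orig} and $g_0'(\pm\infty)=0$. So they tend to $0$ in $L^N(\Oe)$, and the H\"older and Sobolev inequalities give the assertion.

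Fix $\varrho$ small. For large $t$, the map $u\mapsto(I_X')^{-1}(-\mathcal N_{X,t}(u))$ is a contraction of the ball $\|u-u_X\|\leq\varrho$ of $H_X$. Its fixed point $u_X^t$ tends to $u_X$ uniformly in $X$, and (\ref{inv}) holds on this ball with $J_t$ in place of $I_X$. The argument of the first paragraph, applied to $J_t$, gives $\|u'-u\|=O(|X'-X|)$ for $u=u_X^t$ and $u'=u_{X'}^t$. Since $u\in H_X$ and $u'\in H_{X'}$,
\begin{align*}
E^t(X')-E^t(X)&=\sum_x\beta_x^t\cdot\int(u'-u)\nabla\zeta_x+O(|X'-X|^2)\\
&=\sum_x\beta_x^t\cdot\int u'(\nabla\zeta_x-\nabla\zeta_{x'})+O(|X'-X|^2).
\end{align*}
This gives (\ref{grad}), whose right side is continuous in $X$. The invertibility follows from Corollary \ref{orig} and the uniform convergence.
\fim

We now study $E=E^\infty$. Put $z_X=-u_X$. By (\ref{rho}) and Kato's inequality,
\begin{equation}\label{sub}
-\Delta_az_X^+\leq f\quad\mbox{weakly in}\ \R^N .
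\end{equation}
If $d=d_X(y)\geq L$, then $z_X$ is a positive solution of $-\Delta_az=f$ in $B_{d/2}(y)$, where $f$ is comparable to $f(y)$. Comparison, Harnack's inequality and interior estimates give
\begin{equation}\label{free}
z_X(y)\geq cf(y)d^2,\qquad z_X\geq c\,z_X(y)\ \ \mbox{and}\ \ z_X+|\nabla z_X|\leq Cz_X(y)\ \ \mbox{in}\ B_{2T}(y).
\end{equation}
For such $y$, we define the gain of a new well by
$$
G_X(y)=E(X\cup\{y\})-E(X).
$$

\begin{lem}\label{gain}
If $d=d_X(y)\geq L$, then
$$
c\,\frac{z_X(y)^2}{\Gamma(d)}\leq G_X(y)\leq Cz_X(y)^2\qquad\mbox{and}\qquad G_X(y)\geq cf(y)^2d^3 .
$$
\end{lem}

\pf Let $Y=X\cup\{y\}$. Take $v=(1-\chi)u_X$, where $\chi\in C_0^\infty(B_{2T}(y))$ equals $1$ on $B_T(y)$. Then $v\in H_Y$, $I_Y(v)=I_X(v)$, $I_Y'(v)=I_X'(v)$, and $\|v-u_X\|_X\leq Cz_X(y)$ by (\ref{free}). Since $H_Y\subset H_X$, it follows that $\|I_Y'(v)\|_{H_Y^*}\leq Cz_X(y)$. By (\ref{inv}), $\|v-u_Y\|_Y\leq Cz_X(y)$. Using (\ref{up}) for $X$ and for $Y$, we get the upper bound.

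For the lower bound, let $q=u_Y^+1_{B_T(y)}$ and $v=u_Y-q$. Since $q=u_Y$ on the support of $\zeta_y$, both functions belong to $H_Y$. From $I_Y'(u_Y)q=0$ we obtain
$$
E(Y)=I_X(v)+\frac12\int afq\geq I_X(v).
$$
Also $I_X'(v)e_x=I_Y'(u_Y)e_x=0$ for $x\in X$. So (\ref{low}) gives $G_X(y)\geq c\|\phi\|_X^2$, where $\phi=v-u_X$. On $B_{R/2}(y)$ we have $\phi=z_X\geq cz_X(y)$. It remains to observe that
$$
\Big(\int_{B_{R/2}(y)}\phi\Big)^2\leq C\,\Gamma(d)\,\|\phi\|_X^2 .
$$
For $N\geq3$ this is Sobolev's inequality. For $N=2$, there is a ball of radius $R/2$ within distance $2d$ of $y$ which lies in a well of $X$ or outside $\Oe$. The mean of $\phi$ on it is $O(\|\phi\|_X)$. Comparing means on concentric balls up to radius $4d$, we see that it differs from the mean on $B_{R/2}(y)$ by at most $C(\log d)^{1/2}\|\nabla\phi\|_{L^2}$.

The last assertion follows from (\ref{free}) and $\Gamma(d)\leq Cd$.
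\fim

The following lemma is the main estimate. Where the source $f$ is relatively small, a well close to another well, or to the boundary, can be moved to a better place.

\begin{lem}\label{move}
If $L$ is large enough, then for every $D\geq L$ there is $\tau=\tau(D)\in(0,1)$ with the following property. Let $\epsilon\leq\tau$, let $X$ be admissible, and assume
$$
L\leq d_X(y)\leq D,\qquad z_X(y)\geq1,\qquad f(y)\leq\tau z_X(y).
$$
Then there is $y'$ with $d_X(y')\geq L$ and $G_X(y')\geq G_X(y)+\tau z_X(y)^2$.
\end{lem}

\pf Suppose that this fails for $\tau_n\to0$, with data $\epsilon_n$, $X_n$ and $y_n$. Translate $y_n$ to the origin. Problem $(AP)$ is positively homogeneous in $(u,\beta,f)$, so we may divide the solutions and the source by $z_{X_n}(y_n)\geq1$, and the energies by its square. With the obvious notation, $z_n(0)=1$ and $f_n\leq1$, while $f_n\to0$ and $a_n\to a_0>0$ locally uniformly. By Lemma \ref{gain},
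\begin{equation}\label{contra}
G_n(y)\leq G_n(0)+\tau_n\leq C\quad\mbox{whenever}\ d_{X_n}(y)\geq L .
\end{equation}

\begin{claim}\label{c1}
There is $K\geq D$ such that $z_n\leq C_D\Theta$, where $\Theta(y)=\Gamma(K+|y|)^{1/2}$.
\end{claim}

Let $\alpha>0$ be small, depending on $L$. Choose $K$ so large that $\Theta\leq(1+\alpha)\Theta(\xi)$ on every ball $B_{8L}(\xi)$. Let $\xi_n$ maximize $z_n/\Theta$. If $z_n(\xi_n)\leq1/\alpha$, there is nothing to prove. Otherwise, by (\ref{sub}), the function $v=1+\alpha-z_n^+/z_n(\xi_n)$ satisfies
$$
v\geq0\ \ \mbox{and}\ -\Delta_{a_n}v\geq-\alpha\ \ \mbox{in}\ B_{8L}(\xi_n),\qquad v(\xi_n)=\alpha .
$$
The weak Harnack inequality \cite[Theorem 8.18]{GT} gives $\int_{B_{2L}(\xi_n)}v\leq C_L\alpha$. If $d_{X_n}(\xi_n)<L$, then $z_n^+=0$, and so $v\geq1$, on a ball of radius $R/2$ inside $B_{2L}(\xi_n)$. This is impossible for small $\alpha$. Hence $L\leq d_{X_n}(\xi_n)\leq D+|\xi_n|$. Now Lemma \ref{gain} and (\ref{contra}) give $z_n(\xi_n)\leq C\Theta(\xi_n)$, which proves Claim \ref{c1}.

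By Lemma \ref{sign}, $m_x\leq Cz_n$ on $\partial B_T(x)$. So $u_n$ and the right side of (\ref{rho}) are locally bounded, and we may assume that $u_n\to u=-z$ locally uniformly in $\R^N$. The function $z^+$ is subharmonic, equals $1$ at the origin, and vanishes on some ball. If $N=2$, it is $o(\log|y|)$ at infinity, so it is constant by Liouville's theorem. This contradiction settles the case $N=2$.

Let $N\geq3$. Then $Z=\sup z$ is finite. If $\dist(0,\partial\Omega_{\epsilon_n})$ were bounded along a subsequence, $z^+$ would vanish on a half-space, and the mean value inequality on large balls would give $z\leq Z/2$. So the boundary goes to infinity, and we may assume that $X_n$ converges locally to a set $X_\infty\neq\emptyset$. The function $Z-z\geq0$ is superharmonic in $\R^N$ and harmonic outside the wells, and it is at least $Z$ on $B_{R/2}(x)$ for $x\in X_\infty$. Therefore
\begin{equation}\label{def}
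Z-z(y)\geq Z\min\Big\{1,\Big(\frac{R}{2\,\dist(y,X_\infty)}\Big)^{N-2}\Big\}.
\end{equation}
In particular, $Z>1$. Put $\Gamma_\infty=\Gamma(\infty)$ and $\kappa=\sigma/\Gamma_\infty$.

\begin{claim}\label{c2}
Let $y=0$ or $\dist(y,X_\infty)>L$, and let $s=z(y)\geq0$ and $\mathcal E=Z(Z-s)$. Along a subsequence, $2G_n(y)/a_0$ has a limit $\gamma(y)$, and
$$
\kappa s^2-CZ\sqrt{\mathcal E}\leq\gamma(y)\leq\kappa Zs+C(\omega+L^{-1})\,\mathcal E .
$$
\end{claim}

Let $d=\dist(y,X_\infty)\geq L$, $Y_n=X_n\cup\{y\}$ and $\tilde u_n=u_{Y_n}$. By (\ref{def}) and the gradient estimate for the nonnegative harmonic function $Z-z$,
\begin{equation}\label{two}
Z^2d^{2-N}\leq C\mathcal E,\qquad\|z-s\|_{C^1(B_{2T}(y))}\leq C(Z-s)/d .
\end{equation}
Write $U_y=U(\cdot-y)$ and $W=1+U_y/\Gamma_\infty=\mathcal K*U_y^+/\Gamma_\infty$. Let $\chi_r$ be a standard cutoff, equal to $1$ on $B_r(y)$ and supported in $B_{2r}(y)$. The function
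$$
v_n=u_n+s\chi_{d/4}W+\chi_T(z_n-s)
$$
equals $u_n$ in the wells of $X_n$ and equals $v:=sU_y/\Gamma_\infty$ in $B_T(y)$. So $v_n\in H_{Y_n}$. For $\phi\in H_{Y_n}$, using $I_{X_n}'(u_n)\phi=0$ and the equation of $W$, we find
$$
I_{Y_n}'(v_n)\phi=a_0\int\nabla\big(s(\chi_{d/4}-1)W+\chi_T(z-s)\big)\cdot\nabla\phi+o(1)\|\phi\|_{Y_n}.
$$
Since $W=(R/|\cdot-y|)^{N-2}$ outside $B_R(y)$, (\ref{inv}) and (\ref{two}) imply
\begin{equation}\label{err}
\limsup_{n\to\infty}\|\tilde u_n-v_n\|_{Y_n}^2\leq C\big(s^2d^{2-N}+(Z-s)^2\big)\leq C\mathcal E .
\end{equation}

Let $\tilde\rho_n$ be the density (\ref{rho}) of $\tilde u_n$ at the well $y$. By (\ref{err}) and elliptic regularity, we may assume that $\tilde u_n\rightharpoonup\tilde u$ in $H^1_{loc}$, with $\tilde u-u\in L^{2N/(N-2)}(\R^N)$, and that $\tilde\rho_n\to\tilde\rho\geq0$ uniformly. The mass $\mathfrak m=\int\tilde\rho=\int_{B_T(y)}\tilde u^+$ satisfies
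\begin{equation}\label{mass}
|\mathfrak m-\kappa s|\leq C\sqrt{\mathcal E}\leq CZ .
\end{equation}

From $I_X'(u_X)u_X=0$ we have $2E(X)=\int afu_X$ for every $X$. Test the equation of $u_n$ with $\tilde u_n$, and that of $\tilde u_n$ with $u_n$. The multipliers at the points of $X_n$ disappear, and we obtain
\begin{equation}\label{ident}
2G_n(y)=\int a_n\tilde\rho_nz_n+\sum_{x\in X_n}\int_{B_T(x)}a_n(u_n^+\tilde u_n-\tilde u_n^+u_n).
\end{equation}
For real numbers, $|b^+\tilde b-\tilde b^+b|\leq(b-\tilde b)^21_{\{b\tilde b<0\}}$. By Lemma \ref{sign}, inside a well $u_n$ and $\tilde u_n$ can have opposite signs only in a spherical shell of width $C\omega$. Hence, by the trace inequality,
\begin{equation}\label{shell}
\int_{B_T(x)}|u_n^+\tilde u_n-\tilde u_n^+u_n|\leq C\omega\|\tilde u_n-u_n\|_{H^1(B_T(x))}^2 .
\end{equation}
Since $u_n=v_n$ in these wells, (\ref{two})--(\ref{shell}) give
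\begin{equation}\label{gam}
|\gamma(y)-\mathfrak ms|\leq C(\omega+L^{-1})\,\mathcal E .
\end{equation}
Together with (\ref{mass}), this proves the lower bound in Claim \ref{c2}.

For the upper bound, note that $-\Delta\tilde u\geq\tilde\rho$ in $\R^N$. Since $\tilde u-u\in L^{2N/(N-2)}$, the mean value inequality on large balls gives $\tilde u+Z\geq0$. A nonnegative superharmonic function dominates the Newton potential of its Riesz measure, so $\tilde u+Z\geq\mathcal K*\tilde\rho$. Multiply by $U_y^+/\Gamma_\infty$ and integrate. As $\int U\nabla\zeta=0$, we get
$$
\kappa Z+\frac1{\Gamma_\infty}\int U_y^+\tilde u\geq\int\tilde\rho\,W=\mathfrak m+\frac1{\Gamma_\infty}\int_{B_T(y)}\tilde u^+U_y .
$$
Multiplying by $s$, and using (\ref{err}) and the argument for (\ref{shell}),
$$
\mathfrak ms\leq\kappa Zs+\int_{B_T(y)}(v^+\tilde u-\tilde u^+v)\leq\kappa Zs+C\omega\,\mathcal E .
$$
With (\ref{gam}), this proves Claim \ref{c2}.

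The constant in Claim \ref{c2} depends on neither $L$ nor $D$. We choose $L$ so large that $C(\omega+L^{-1})\leq\kappa/2$. Since $z(0)=1<Z$,
$$
\gamma(0)\leq\kappa Z+\frac\kappa2Z(Z-1)<\kappa Z^2 .
$$
Now take $y$ with $z(y)$ close to $Z$. By (\ref{def}), $\dist(y,X_\infty)>L$, and Claim \ref{c2} gives $\gamma(y)>\gamma(0)$. This contradicts (\ref{contra}).
\fim

From now on $L$ is fixed, and we set $c_k=\max_{\mathcal A_k}E$.

\begin{lem}\label{max}
There are $\delta,C_*>0$, depending only on $\Omega$ and $\nu$, such that the following holds for small $\epsilon$, with $k_\epsilon=\lfloor\delta\epsilon^{-N}\rfloor$. For $1\leq k\leq k_\epsilon$ the set $\mathcal A_k$ is nonempty, and

\noindent$i)$\quad $E\leq c_k-1$ on $\mathcal A_k\setminus\mathcal O_k$;

\noindent$ii)$\quad if $X\in\mathcal A_k$, $E(X)=c_k$, $x\in X$, $D\geq L$, $\epsilon\leq\tau(D)$ and $f(x)\leq\tau(D)$, then $d_{X\setminus\{x\}}(x)>D$.

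\noindent Moreover, at least $k_\epsilon/4$ integers $k\in[1,k_\epsilon)$ satisfy
\begin{equation}\label{good}
c_{k+1}-c_k\leq C_* .
\end{equation}
\end{lem}

\pf Fix a ball $B$ with $\overline B\subset\Omega$. If $X$ is admissible and $\#X\leq k_\epsilon$, a comparison of volumes gives $y\in B/\epsilon$ with $d_X(y)\geq c\delta^{-1/N}$. For small $\delta$ this exceeds $L$, so the sets $\mathcal A_k$ are nonempty, and $G_X(y)\geq c\delta^{-3/N}$ by Lemma \ref{gain}. Fix $\delta$ so small that this gain is at least $C\tau(L)^{-2}+1$, where $C$ is the constant of Lemma \ref{gain}.

Let $x\in X\in\mathcal A_k$ and $X'=X\setminus\{x\}$. If $z_{X'}(x)\leq1/\tau(L)$, then $G_{X'}(x)\leq C\tau(L)^{-2}$, and replacing $x$ by the point just found for $X'$ shows that $E(X)\leq c_k-1$. If $z_{X'}(x)>1/\tau(L)$ and $d_{X'}(x)=L$, the same conclusion follows from Lemma \ref{move}. This proves $i)$. It also shows that $z_{X'}(x)\geq1$ when $E(X)=c_k$, so $ii)$ follows from Lemma \ref{move}.

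For the last assertion, let $d\geq L$, and let $X_0$ be maximal among the sets with $d_{X_0\setminus\{x\}}(x)\geq d$ for all $x\in X_0$. Then $k_0=\#X_0\leq C(\epsilon d)^{-N}$. We fix $d$, depending on $\delta$, so that $1\leq k_0\leq k_\epsilon/2$ for small $\epsilon$. By maximality, $d_{X_0}<d$ in $\Oe$. Poincar\'e's inequality on a covering by balls of radius $2d$ therefore gives $\int\phi^2\leq C_d\|\phi\|_{X_0}^2$. Thus $\|I_{X_0}'(0)\|_{H_{X_0}^*}^2\leq C_d\,\epsilon^{-N}$, and (\ref{inv}) and (\ref{up}) yield $c_{k_0}\geq E(X_0)\geq-C_d\,\epsilon^{-N}$. Since $c_{k_\epsilon}\leq Ck_\epsilon$,
$$
\sum_{k=k_0}^{k_\epsilon-1}(c_{k+1}-c_k)\leq C_\delta k_\epsilon .
$$
There are at least $k_\epsilon/2$ terms, all positive, and at most $k_\epsilon/4$ of them exceed $C_*=4C_\delta$.
\fim

Next we show that the force on a well is small in a region where the wells are sparse.

\begin{lem}\label{force}
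For every $\alpha>0$ there is $K\geq4L$ with the following property. Let $x\in X\in\mathcal O_k$, $r\geq K$, $\epsilon r^2\leq1/K$ and $B_{Kr}(x)\subset\Oe$. Assume that the points of $X\cap B_{Kr}(x)$ have mutual distances at least $r$. Then
$$
r\,|\partial_xE(X)|\leq\alpha\sup_yG_X(y).
$$
\end{lem}

\pf Consider any sequence of such data with $K\to\infty$. We omit the index and take $x=0$. Let $u=u_X=-z$, choose $y$ with $|y|=r/4$, and put $s=z(y)$. By Lemma \ref{gain}, it suffices to prove, along a subsequence, that
\begin{equation}\label{goal}
r\,|\partial_xE(X)|=o\big(s^2/\Gamma(r)\big).
\end{equation}

By (\ref{free}) and (\ref{af}), we may assume that $r^2f(r\,\cdot)/s$ tends locally uniformly to a constant $f_0\geq0$. After division by $r$, the wells shrink to a discrete set. Away from this set the functions $z(r\,\cdot)/s$ are locally bounded, by Harnack's inequality, and near it their positive parts are bounded, by (\ref{sub}). Their limit therefore has removable singularities, and it is a nonnegative solution of $-\Delta\hat z=f_0$ in $\R^N$. Hence $f_0=0$ and $\hat z=1$. In the original variables,
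$$
r^2f=o(s)\ \ \mbox{and}\ \ z\leq Cs\ \ \mbox{in}\ B_{r/2},\qquad z=s+o(s)\ \ \mbox{on}\ \partial B_{r/4}.
$$
By Lemma \ref{sign} and interior estimates, $m_x\leq Cs$ and $|\nabla u|\leq Cs$ in $B_{r/4}$. Since $\epsilon r^2\to0$, (\ref{rho}) becomes
$$
-\Delta u=\rho_x+o(s/r^2)\quad\mbox{uniformly in}\ B_{r/4}.
$$

Let $\mathfrak m=\int\rho_x$. Taking spherical means, and recalling that $z>0$ on $\partial B_T$, we get $\mathfrak m(\Gamma(r/4)-\Gamma(T))\leq Cs$. So
$$
c\,m_x\leq\mathfrak m\leq Cs/\Gamma(r).
$$
Write $u=\mathcal K*\rho_x+q$. Then $\Delta q=o(s/r^2)$ in $B_{r/4}$. The oscillation of $q$ on $\partial B_{r/4}$ is at most $o(s)+C\mathfrak mr^{2-N}$, which is $o(s)$ because $r^{N-2}\Gamma(r)\to\infty$. Therefore $r|\nabla q|=o(s)$ in $B_T$.

Finally, $\int_{B_T}u^+\nabla u=0$, and $\int\rho_x\nabla(\mathcal K*\rho_x)=0$ because $\nabla\mathcal K$ is odd. Hence (\ref{grad}) and an integration by parts give
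\begin{align*}
\partial_xE(X)=-\int(\beta_x\cdot\nabla\zeta)\nabla u&=-a(0)\int\rho_x\nabla u+O(\epsilon m_x^2)\\
&=-a(0)\int\rho_x\nabla q+O(\epsilon m_x^2)=o(\mathfrak ms/r).
\end{align*}
This proves (\ref{goal}).
\fim

\begin{lem}\label{torus}
Let $j\geq1$. If $\epsilon$ is small enough, depending on $j$, then for every $k\in[1,k_\epsilon)$ satisfying (\ref{good}) we have $k\geq2j$, and there is a continuous map
$$
(S^1)^j\ni\vartheta\mapsto X(\vartheta)=(x_1,\dots,x_k)\in\mathcal O_k,\qquad E(X(\vartheta))\geq c_k-\frac14,
$$
such that replacing $\vartheta_i$ by $-\vartheta_i$ interchanges $x_{2i-1}$ and $x_{2i}$ and fixes the other points.
\end{lem}

\pf Let $\alpha=(40\pi j(C_*+1))^{-1}$, let $K$ be given by Lemma \ref{force}, and let $D=5K$. Since $\varphi_1$ vanishes on $\partial\Omega$, there are distinct points $\xi_1,\dots,\xi_j\in\Omega$ at which $\varphi_1/\psi<\tau(D)$. We fix pairwise disjoint closed balls $B^i\subset\Omega$, centered at $\xi_i$, on which the same inequality holds.

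Let $X$ maximize $E$ on $\mathcal A_k$. Then $X\in\mathcal O_k$, and $G_X\leq C_*$ by (\ref{good}). By the last inequality of Lemma \ref{gain}, there is $d_0$, independent of $\epsilon$ and $k$, such that $d_X\leq d_0$ on each $B^i/\epsilon$. So $B_{5d_0}(\xi_i/\epsilon)$ contains two points $x,x'$ of $X$.

Let $\ell=|x-x'|$. If $B_{2K\ell}(x)$ contains two points of $X$ at distance less than $0.9\,\ell$, replace $(x,x')$ by that pair, and repeat. The process stops, and the total displacement of $x$ is at most $200Kd_0$. We obtain a pair at distance $\ell\leq10d_0$ such that the points of $X\cap B_{2K\ell}(x)$ have mutual distances at least $0.9\,\ell$. For small $\epsilon$, the ball $B_{2K\ell}(x)$ lies in $B^i/\epsilon$. By Lemma \ref{max} $ii)$, $\ell>D$.

Every other point of $X$ is at distance at least $0.9\,\ell$ from both $x$ and $x'$. By the parallelogram law, it is at distance more than $0.7\,\ell$ from their midpoint $o$. Identify $S^1$ with the unit circle of a plane containing $x-x'$, and replace $x,x'$ by
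$$
x_{2i-1}=o+\frac\ell2\vartheta_i,\qquad x_{2i}=o-\frac\ell2\vartheta_i .
$$
Doing this for $i=1,\dots,j$ defines $X(\vartheta)\in\mathcal O_k$. For small $\epsilon$, both moving points of each pair satisfy the hypotheses of Lemma \ref{force} with $r=\ell/5$, for every $\vartheta$.

As long as $E(X(\vartheta))\geq c_k-1$, we have $G_{X(\vartheta)}\leq c_{k+1}-E(X(\vartheta))\leq C_*+1$. So the derivative of $E(X(\vartheta))$ with respect to each angle is at most $5\alpha(C_*+1)$ in absolute value. Each $X(\vartheta)$ is joined to $X$ by a path along which every angle changes by at most $2\pi$. By continuity, along the whole path
$$
E\geq c_k-10\pi j\alpha(C_*+1)=c_k-\frac14 .
$$
\fim

\section{Proof of Theorem \ref{T1}}

Let $\delta$ be given by Lemma \ref{max}, and choose $j$ such that $(j+1)\delta\geq16M$. Let $\mu$ be so large that Lemmas \ref{max} and \ref{torus} hold for $\epsilon=(\mu-\nu)^{-1/2}$, and that $k_\epsilon\geq\delta\mu^{N/2}/4$. Fix $g$, $h$ and an integer $k\in[1,k_\epsilon)$ satisfying (\ref{good}). By Lemma \ref{red}, for all large $t$,
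$$
|E^t-E|\leq\frac18\quad\mbox{on}\ \mathcal A_k .
$$
Then, by Lemma \ref{max} $i)$, the set $\{E^t\geq c_k-\frac12\}$ is a compact subset of $\mathcal O_k$. By Lemma \ref{torus}, $E^t(X(\vartheta))\geq c_k-\frac38$ for every $\vartheta$.

The group $\mathbb Z_2^j$, generated by the transpositions $(2i-1,2i)$ with $1\leq i\leq j$, acts freely on $\mathcal O_k$ and preserves $E^t$. The map of Lemma \ref{torus} is equivariant, so it induces a map
$$
\iota:(S^1/\pm1)^j\to\mathcal O_k/\mathbb Z_2^j .
$$
Let $\mathcal M$ be the connected component of the manifold $\mathcal O_k/\mathbb Z_2^j$ containing the image $\Sigma$ of $\iota$. The covering by $\mathcal O_k$ defines classes $w_1,\dots,w_j\in H^1(\mathcal M;\mathbb Z_2)$, one for each factor of the group. By equivariance, $\iota^*w_i$ is the generator coming from the $i$-th circle. Hence $\iota^*(w_1\cdots w_j)\neq0$, and the cup-length estimate gives
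$$
\mathrm{cat}_{\mathcal M}(\Sigma)\geq j+1 .
$$
Therefore the numbers
$$
b_i=\sup\Big\{\min_AE^t:\ A\subset\mathcal M\ \mbox{compact},\ \mathrm{cat}_{\mathcal M}(A)\geq i\Big\},\qquad i=1,\dots,j+1,
$$
are at least $c_k-\frac38$, and $E^t$ satisfies the Palais--Smale condition at these levels. By the Lusternik--Schnirelmann theorem \cite{P}, each $b_i$ is a critical value. Moreover, if two of them coincide, the critical set at that level has category at least $2$, and so it is infinite.

We claim that the set
$$
\mathcal S_k^t=\{u_X^t:\ X\in\mathcal A_k\}
$$
contains at least $j+1$ solutions of $(P_t)'$. By Lemma \ref{red}, every critical point $X$ gives a solution $u_X^t$ with $J_t(u_X^t)=E^t(X)$. This proves the claim when the $b_i$ are distinct. In the other case, it suffices to note that $X\mapsto u_X^t$ is finite-to-one. Indeed, for a given $u$, the set of $X\in\mathcal A_k$ with $u_X^t=u$ is compact. It is also discrete, because its points are nondegenerate zeros of $X\mapsto(\int u\nabla\zeta_x)_{x\in X}$, the matrices in (\ref{grad}) being invertible.

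Different values of $k$ give different solutions. In fact, if $u_X=u_{X'}$, Corollary \ref{orig} shows that every point of $X$ lies within distance $T$ of a point of $X'$, and conversely. Since $L>2T$, this forces $\#X=\#X'$. So the compact sets $\mathcal S_k^\infty$, $k\leq k_\epsilon$, are pairwise disjoint, and by uniform convergence the same is true of the sets $\mathcal S_k^t$ for large $t$.

By Lemma \ref{max}, at least $k_\epsilon/4$ values of $k$ satisfy (\ref{good}). Thus, for all large $t$, problem $(P_t)$ has at least
$$
(j+1)\frac{k_\epsilon}4\geq\frac{(j+1)\delta}{16}\,\mu^{N/2}\geq M\mu^{N/2}
$$
solutions. Finally, Weyl's law gives $n\leq C_\Omega\lambda_n^{N/2}$ for all $n$. Taking $M=2C_\Omega$, and $n_0$ such that $\lambda_{n_0}\geq\mu_0(\Omega,\nu,M)$, we obtain the second assertion.
\fim

\end{document}
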